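# A Poisson manifold of strong compact type from one twist of a Kummer surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez Torres constructed a corank one Poisson manifold whose source 1-connected integration is compact and Hausdorff. His construction and its later variants use the moduli theory of K3 surfaces. We give an elementary construction from a single Kummer surface and one explicit twist. We also prove his general criterion by writing down the groupoid. No Torelli theorem, period map, Calabi–Yau metric, root computation or integrability criterion is used.

## 1. Introduction

The cotangent bundle of a Poisson manifold $M$ is a Lie algebroid. Its bracket is determined by $[df_1,df_2]=d\{f_1,f_2\}$, and its anchor sends $df$ to the Hamiltonian vector field $H_f=\{f,\cdot\}$. One calls $M$ a *Poisson manifold of strong compact type* (PMSCT) if this algebroid is integrated by a compact Hausdorff Lie groupoid with 1-connected source fibres.

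Closed symplectic manifolds with finite fundamental group are examples. The first non-symplectic example is the main result of [MT].

**Theorem A.** *There is a PMSCT of corank one whose symplectic leaves are the fibres of a bundle over $\mathbb R/\mathbb Z$ with fibre a K3 surface.*

In [MT] this is deduced from a criterion, Theorem 1 of that paper. We prove the criterion in the following more general form, and recover the original statement in Section 4. An affine subspace of $H^2(X;\mathbb R)$ is *integral affine* if its space of directions is spanned by integral classes.

**Theorem B.** *Let $X$ be a closed 1-connected manifold and $V\subset H^2(X;\mathbb R)$ an integral affine subspace. Let $(\omega_v)_{v\in V}$ be a smooth family of symplectic forms on $X$ with $[\omega_v]=v$. Give $X\times V$ the Poisson structure with leaves $(X\times\{v\},\omega_v)$. If a discrete group $\Gamma$ acts on $X\times V$ freely, properly and cocompactly by Poisson diffeomorphisms, then $(X\times V)/\Gamma$ is a PMSCT.*

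### Previous proofs

The main difficulty is to find data as in Theorem B with $\dim V>0$. Following an idea of Kotschick [K], Martínez Torres finds them in the moduli space of marked Kähler K3 surfaces. He uses:

- surjectivity of the refined period map, to obtain the surfaces;
- the Calabi–Yau theorem, to obtain the forms;
- the strong Torelli theorem, to obtain the group action;
- an irrationality argument, to show that his line of periods avoids all roots of the K3 lattice.

Zwaan [Z] gives a detailed account with the same ingredients. He also extends the result to all strongly integral affine circles and 2-tori as leaf spaces, an extension we do not treat.

Theorem B is known in this generality; see [CFM2, §4.4] and [Z, §2.3]. The proofs in [MT] and [Z] compute monodromy groups. They then invoke the Crainic–Fernandes integrability criterion and a Hausdorffness theorem of Alcalde Cuesta and Hector.

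Crainic, Fernandes and Martínez Torres [CFM1, §5] give another route to Theorem A. They take the gauge groupoid of Kotschick's free symplectic circle action with contractible orbits. The constructions of such actions [K, T] again rest on the Torelli theory of K3 surfaces, and the recent paper [HK, §1.3] lists them as the only ones known. I know of no earlier proof of Theorem A that avoids this theory.

### What is new

The new part is the construction in Section 2, where the single formula (2) replaces all four ingredients listed above. The idea is to use the real part of the holomorphic 2-form of a Kummer surface in place of a Kähler form. This form has constant coefficients away from the exceptional curves, so it can be sheared by hand. Since the shear is local, the construction also gives examples whose leaves are not K3 surfaces (Section 5).

Several ideas are borrowed. The mapping torus scheme is that of [FGM, K], and linear families of forms on the 4-torus appear in McDuff's example [Mc]. The twist is a fibrewise translation of an elliptic fibration, of the kind studied in smooth topology in [FL]. Section 3 combines the classical minimal coupling form with the gauge groupoid, as used in [CFM1].

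Beyond basic topology and the theory of connections, the proof of Theorem B uses two textbook facts.

- **(Hodge)** On a closed Riemannian manifold, a smooth family of exact forms $\alpha_s$ has a smooth family of primitives, namely $d^*\Delta^{-1}\alpha_s$.
- **(Lie II)** If a Lie groupoid has 1-connected source fibres, then every automorphism of its Lie algebroid is induced by a unique automorphism of the groupoid [MM, §6.3].

For Theorem A alone, even these two are unnecessary (Section 5).

## 2. The example

### The Kummer surface

Let $C=\mathbb C/\mathbb Z[i]$, and use coordinates $z=x+iy$ and $w=a+ib$ on $C\times C$. The Kummer surface $X$ is obtained by blowing up the sixteen fixed points of $(z,w)\mapsto(-z,-w)$ and dividing by this involution. It is a classical example of a K3 surface. We recall the proof.

If $(z,w)$ is centred at a fixed point, the corresponding exceptional curve of $X$ is covered by the chart $(\zeta,t)=(z^2,w/z)$ and the symmetric chart $(w^2,z/w)$. We have $dz\wedge dw=\frac12\,d\zeta\wedge dt$, and similarly in the second chart. So $dz\wedge dw$ defines a nowhere vanishing holomorphic 2-form on $X$. Its real part $\omega$ is therefore a symplectic form on $X$. Off the exceptional curves,

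$$\omega=dx\wedge da+db\wedge dy. \tag{1}$$

To see that $X$ is simply connected, put $\Lambda=\mathbb Z[i]^2$. The complement $X^\circ$ of the exceptional curves is the quotient of the simply connected space $\mathbb C^2\setminus\frac12\Lambda$ by the free and proper action of the group $\{p\mapsto\pm p+\lambda:\lambda\in\Lambda\}$. Hence $\pi_1(X^\circ)$ is this group, which is generated by the reflections $p\mapsto\lambda-p$.

Up to conjugacy, such a reflection is represented by the image of the half circle $\lambda/2+(\varepsilon e^{i\tau},0)$, $0\le\tau\le\pi$. This loop bounds the disc $\{|\zeta|\le\varepsilon^2,\ t=0\}$ in $X$. The map $\pi_1(X^\circ)\to\pi_1(X)$ is onto, because the curves have real codimension two. Thus $\pi_1(X)=1$.

The coordinate $z$ induces a holomorphic map

$$g\colon X\to C/\{\pm1\}\cong S^2 .$$

It has the section $[z]\mapsto[z,0]$, which reads $\zeta\mapsto(\zeta,0)$ in the first chart.

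### The twist

The annulus $R=\{0<x<\frac12\}\subset C$ is disjoint from $-R$. It therefore embeds in $S^2$, and $g^{-1}(R)=R\times C$. Choose a smooth function $h\colon[0,\frac12]\to\mathbb R$ equal to $0$ near $0$ and to $1$ near $\frac12$. On $R\times C$ set

$$\varphi(x,y,a,b)=(x,\ y,\ a,\ b+h(x)).$$

Since $b$ is taken modulo $1$, this map is the identity outside a compact subset of $R\times C$. It extends by the identity to a diffeomorphism $\varphi$ of $X$.

The form $h'(x)\,dx\wedge dy$ on $R$ extends by zero to a 2-form $\eta_0$ on $S^2$ with integral $1$. Put $\eta=g^*\eta_0$. Then $\eta$ is closed and its class is integral. The class is nonzero, and indeed primitive, because $\eta$ has integral $1$ over the section.

### Proof of Theorem A from Theorem B

For $s\in\mathbb R$ consider the closed form $\omega_s=\omega+s\eta$. It equals $\omega$ outside a compact subset of $R\times C$. On $R\times C$, formula (1) gives

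$$\boxed{\ \omega_s=dx\wedge da+\big(db+s\,h'(x)\,dx\big)\wedge dy.\ } \tag{2}$$

The four 1-forms in (2) form a coframe, so every $\omega_s$ is symplectic. Pulling back by $\varphi$ replaces $db$ by $db+h'(x)\,dx$, so

$$\varphi^*\omega_s=\omega_{s+1}.$$

The classes $[\omega_s]$ parametrize the integral affine line $V=[\omega]+\mathbb R[\eta]$. The map

$$(p,s)\mapsto(\varphi(p),\,s-1)$$

is a Poisson diffeomorphism of $X\times\mathbb R$, and it generates a free, proper, cocompact action of $\mathbb Z$. By Theorem B the quotient is a PMSCT. Its leaves are the fibres of the projection to $\mathbb R/\mathbb Z$, and each is a copy of $X$. ∎

## 3. Proof of Theorem B

Our sign convention is $\iota_{H_f}\omega_v=df$ along each leaf. We omit pullbacks of forms when they are clear.

**Step 1. A simply connected torus bundle.** By the Hurewicz and universal coefficient theorems, $H^2(X;\mathbb Z)=\operatorname{Hom}(\pi_2(X),\mathbb Z)$. The integral classes parallel to $V$ form a direct summand of this lattice. Let $c_1,\dots,c_k$ be a basis of the summand. Since $V$ is integral affine, we may identify $V$ with $\mathbb R^k$ so that

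$$[\omega_s]=[\omega_0]+\sum_i s_ic_i .$$

Let $T=\mathbb R^k/\mathbb Z^k$. Choose a principal $T$-bundle $P\to X$ with a connection $(\theta_1,\dots,\theta_k)$ whose curvature forms $\eta_i=d\theta_i$ represent the $c_i$.

The boundary map $\pi_2(X)\to\pi_1(T)=\mathbb Z^k$ is, up to sign, evaluation of $(c_1,\dots,c_k)$. It is onto, because the $c_i$ are part of a basis of $\operatorname{Hom}(\pi_2(X),\mathbb Z)$. By the homotopy exact sequence, the compact manifold $P$ is 1-connected.

**Step 2. A symplectic form on $P\times V$.** By (Hodge), we can write

$$\omega_s=\omega_0+\sum_i s_i\eta_i+d\beta_s$$

with $\beta_s$ smooth in $s$. Regard the family $(\beta_s)$ as a 1-form $\beta$ on $X\times V$. On $P\times V$ define the closed $T$-invariant form

$$\Omega=\omega_0+d\Big(\beta+\sum_i s_i\theta_i\Big).$$

Let $q\colon P\times V\to X\times V$ be the projection, and let $\xi_1,\dots,\xi_k$ be the generators of the $T$-action. Then

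$$\iota_{\xi_i}\Omega=-ds_i,\qquad \Omega|_{P\times\{s\}}=q^*\omega_s. \tag{3}$$

A vector in the kernel of $\Omega$ is tangent to a slice $P\times\{s\}$, by the first identity. It is then a combination of the $\xi_i$, by the second. It is then zero, by the first again. So $\Omega$ is symplectic.

**Step 3. The groupoid of $X\times V$.** Consider the gauge groupoid of $P$ with a parameter in $V$:

$$G=\big((P\times P)/T\big)\times V\ \rightrightarrows\ X\times V .$$

The arrow $([p,p'],s)$ goes from $q(p',s)$ to $q(p,s)$. For fixed $s$, the product is $[p,p'][p',p'']=[p,p'']$.

This Lie groupoid is Hausdorff, its source map is proper, and its source fibres are copies of $P$. Its Lie algebroid is $A=(TP/T)\times V$. The sections of $A$ are the $T$-invariant vector fields on $P\times V$ tangent to the slices, with the usual bracket and with anchor $q_*$.

We show that $A$ is the cotangent algebroid of $X\times V$. For a 1-form $\alpha$ on $X\times V$, define a vector field $Y_\alpha$ on $P\times V$ by

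$$\iota_{Y_\alpha}\Omega=q^*\alpha .$$

It is $T$-invariant. It is tangent to the slices, since $ds_i(Y_\alpha)=\Omega(Y_\alpha,\xi_i)=(q^*\alpha)(\xi_i)=0$. So $\alpha\mapsto Y_\alpha$ is an injective bundle map $T^*(X\times V)\to A$. Both bundles have rank $\dim X+k$, so it is an isomorphism.

The second identity in (3) gives $q_*Y_{df}=H_f$, so the anchors agree. Since $Y_{df_1}$ preserves $\Omega$,

$$\iota_{[Y_{df_1},Y_{df_2}]}\Omega=\mathcal L_{Y_{df_1}}\,q^*df_2=q^*d\{f_1,f_2\}.$$

So the brackets agree on exact forms, and by the Leibniz rule on all forms.

**Step 4. The quotient.** The group $\Gamma$ acts on the cotangent algebroid of $X\times V$. Since $P$ is 1-connected, (Lie II) lifts this to an action on $G$ by automorphisms. The lifted action is free, proper and cocompact, because the source map is equivariant and proper. Thus $G/\Gamma$ is a compact Hausdorff manifold.

Put $M=(X\times V)/\Gamma$. Since $\Gamma$ acts freely on objects, a composable pair in $G/\Gamma$ lifts to a composable pair in $G$, uniquely up to $\Gamma$. So $G/\Gamma\rightrightarrows M$ is a Lie groupoid, and the covering $G\to G/\Gamma$ maps source fibres diffeomorphically onto source fibres. These are therefore 1-connected. The Lie algebroid of $G/\Gamma$ is $T^*(X\times V)/\Gamma=T^*M$. Hence $M$ is a PMSCT. ∎

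## 4. The original form of the criterion

Theorem 1 of [MT] concerns the universal family $K\mathcal U\to K\Omega^0$ of marked K3 surfaces with a Kähler class. The fibres carry their Ricci-flat Kähler forms, and the map $\mathrm{pr}_1\colon K\Omega^0\to H^2(\mathrm{K3};\mathbb R)$ records the class. A group $O^+$ of lattice isometries acts on the family by Poisson maps. The statement is as follows.

**Corollary** ([MT, Theorem 1]). *Let $\Gamma\subset O^+$ act freely, properly and cocompactly on an invariant subset $V^0\subset K\Omega^0$. Suppose that $V=\mathrm{pr}_1(V^0)$ is an integral affine subspace, with a section $f\colon V\to V^0$. Then $f^*K\mathcal U/\Gamma$ is a PMSCT.*

As in [MT], the section is understood to be smooth and equivariant, so that the quotient is defined.

*Proof.* Since $V$ is contractible, $f^*K\mathcal U$ is a smoothly trivial bundle $X\times V$ with $X$ a K3 surface. Since $f$ is a section of $\mathrm{pr}_1$, the form over $v$ has class $v$ under the marking.

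The set $f(V)$ is invariant, and it is closed in $V^0$ because it is a retract. So $\Gamma$ acts freely, properly and cocompactly on $V\cong f(V)$. As $X$ is compact, the same holds on $X\times V$. Apply Theorem B. ∎

Moduli theory enters here only to define the objects in the statement.

## 5. Two by-products

### The groupoid and Kotschick's action, explicitly

In the example of Section 2, take $P\subset X\times S^3$ to be the pullback of the Hopf bundle by $g$. Let $\theta$ be the pullback of a connection with curvature $\eta_0$. Then we may take $\beta=0$, and

$$\Omega=\omega+d(s\theta).$$

Since $g\circ\varphi=g$, the map $\tilde\varphi=\varphi\times\mathrm{id}$ preserves $P$ and $\theta$. The equivariant map $F(p,s)=(\tilde\varphi(p),s-1)$ satisfies

$$F^*\Omega=\omega+\eta+d\big((s-1)\theta\big)=\Omega .$$

So $F$ is compatible with the isomorphism $\alpha\mapsto Y_\alpha$, and it induces the lift required in Step 4. The compact groupoid of Theorem A is therefore the mapping torus of $\tilde\varphi\times\tilde\varphi$ acting on $(P\times P)/S^1$. Neither (Hodge) nor (Lie II) is needed.

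Moreover, $(P\times\mathbb R)/\langle F\rangle$ is a closed symplectic 6-manifold with a free symplectic circle action. Its orbits are contractible, because each lies in a copy of the simply connected manifold $P$. This gives an elementary proof of Kotschick's theorem [K] that such actions exist. By (3), the function $s \bmod 1$ is a circle-valued momentum map, with reduced spaces $(X,\omega_s)$.

### Leaves other than K3

There is a nonempty open subset of $X$ on which $\varphi=\mathrm{id}$ and $\eta=0$. Blow up $\omega$ symplectically in $n$ small disjoint balls that lie in this set and miss the section. Extend $\varphi$ by the identity, and replace $g$ by its composite with the blow-down map.

The new manifold is still 1-connected, the map $g$ still has a section, and formula (2) is unchanged where $\varphi$ and $\eta$ are supported. So the proof of Theorem A and the preceding paragraphs apply as they stand.

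Hence, for every $n\ge0$, the manifold $\mathrm{K3}\,\#\,n\overline{\mathbb{CP}}{}^2$ is the leaf of a corank one PMSCT. It is also a reduced space of a free symplectic circle action with contractible orbits on a closed 6-manifold. Henigman and Karshon [HK, §1.3 and §7] note that K3 was the only 4-manifold known to occur as such a reduced space, and ask for other examples.

## References

- **[CFM1]** M. Crainic, R. L. Fernandes, D. Martínez Torres, *Poisson manifolds of compact types (PMCT 1)*, J. Reine Angew. Math. 756 (2019); arXiv:1510.07108.
- **[CFM2]** M. Crainic, R. L. Fernandes, D. Martínez Torres, *Regular Poisson manifolds of compact types*, Astérisque 413 (2019); arXiv:1603.00064.
- **[FGM]** M. Fernández, A. Gray, J. W. Morgan, *Compact symplectic manifolds with free circle actions, and Massey products*, Michigan Math. J. 38 (1991).
- **[FL]** B. Farb, E. Looijenga, *The smooth Mordell–Weil group and mapping class groups of elliptic surfaces*, arXiv:2403.15960.
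- **[HK]** R. Henigman, Y. Karshon, *Symplectic torus actions with non-contractible orbits*, arXiv:2607.21159.
- **[K]** D. Kotschick, *Free circle actions with contractible orbits on symplectic manifolds*, Math. Z. 252 (2006); arXiv:math/0410243.
- **[Mc]** D. McDuff, *The moment map for circle actions on symplectic manifolds*, J. Geom. Phys. 5 (1988).
- **[MM]** I. Moerdijk, J. Mrčun, *Introduction to Foliations and Lie Groupoids*, Cambridge University Press, 2003.
- **[MT]** D. Martínez Torres, *A Poisson manifold of strong compact type*, Indag. Math. 25 (2014); arXiv:1312.7267.
- **[T]** S. Tolman, *Non-Hamiltonian actions with isolated fixed points*, Invent. Math. 210 (2017); arXiv:1510.02829.
- **[Z]** L. Zwaan, *Poisson manifolds of strong compact type over 2-tori*, arXiv:2103.04157.
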